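\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\diff}{\mathtt{diff}}
\newcommand{\Const}{\mathtt{Const}}
\newcommand{\el}{\mathit{el}}
\newcommand{\len}[1]{\lvert #1\rvert}
\newcommand{\CARD}{\mathcal{CARD}(T_I)}
\newcommand{\CARDC}{\mathcal{CARDC}(T_I)}
\newcommand{\base}{T_I\cup\mathcal{EUF}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of General Interpolation and Strong Amalgamation
for Contiguous Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Interpolation for Contiguous Arrays}
\institute{}
\maketitle

\begin{abstract}
Ghilardi, Gianola, Kapur and Naso proved that interpolation for contiguous
arrays with maxdiff reduces to a polynomial size problem over the index theory
with free function symbols. They also proved that, once constant arrays are
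added, the theory has strong amalgamation and hence general interpolation.
We derive both theorems, for every index theory, from one elementary lemma
about finite tables of array entries. The lemma fills in each array by copying
from the nearest shared array. No transfinite construction and no analysis of
embeddings is needed. The same argument extends the polynomial reduction to
constant arrays, a case left open in the original paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Craig's theorem~\cite{Craig}, two mutually inconsistent formulae can be
separated by a third one written in their shared vocabulary. Model checkers use
such interpolants to turn refutations of error traces into candidate
invariants~\cite{McM03}. For this purpose interpolants should be
quantifier-free, and whether they can be chosen so depends on the background
theory.

For McCarthy's arrays they cannot~\cite{KMZ06}, unless one adds an operation
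$\diff$ selecting an index at which two arrays disagree~\cite{BGR12}.
Ghilardi, Gianola and Kapur~\cite{GGK21} showed that interpolation survives when
indexes are ordered and $\diff$ must select the largest such index. Together
with Naso~\cite{GGKN22}, they then introduced the theory $\CARD$ of
\emph{contiguous} arrays over an index theory $T_I$, in which an array $a$ is
defined exactly on an interval $[0,\len a]$, and its extension $\CARDC$ by
constant arrays. They proved two main results:
\begin{enumerate}
\item[(i)] $\CARDC$ has strong amalgamation, hence general quantifier-free
interpolation;
\item[(ii)] $\CARD$ has quantifier-free interpolants, and these can be computed
by one call, on an input of polynomial size, to an interpolation procedure for
$T_I$ with free function symbols.
\end{enumerate}

Both proofs in~\cite{GGKN22} pass through structures in which $\diff$ is only
partially defined; a transfinite construction then adjoins the missing indexes.
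For~(i), one also defines embeddings into an amalgam by cases, verifies seven
requirements on them, and runs a second transfinite construction to keep arrays
apart. Result~(ii) needs a model construction of its own, based on a family of
equivalence relations and an induction along chains of atoms.

In this paper a single finite construction replaces all of this. It also
gives~(ii) for $\CARDC$, which answers a question raised
in~\cite[Section~8]{GGKN22}.

\subsection{Plan of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:arrays} contain the definitions. The
construction is Lemma~\ref{lem:main} in Section~\ref{sec:sat}. Result~(i) is
deduced from it in Section~\ref{sec:amalg}, and result~(ii) in
Section~\ref{sec:algo}.

Three observations make the proof short. First, by compactness even amalgamation
concerns only finitely many formulae at a time. We can therefore work with
arrays that carry a default value at all but finitely many positions, and for
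these $\diff$ is always defined. Second, each of two formulae prescribes its
arrays only at the indexes it names. At all other indexes we let an array copy
\emph{one} shared (or constant) array: the one that agrees with it longest, when
the named indexes are scanned downwards and the written ones are skipped. Third,
because just one array is copied, a single entry suffices to tell the result
from a given array of the other side. This is what makes the amalgam strong.

\subsubsection*{Related work.}
We take from~\cite{GGKN22} the theories, the shape of the algorithm and the use
of a default value at unnamed indexes. We also take from there the counting idea
behind Claim~1 below: name more differences between two shared arrays than either
formula has written indexes. Iterated $\diff$ terms go back
to~\cite{TW16,GGK21}, and the treatment of finite differences as sequences of
writes to~\cite{BGR12}. Our copying rule is a finite instance of the standard
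nearest-point retraction in ultrametric spaces; see, e.g.,
\cite[Theorem~2.9]{BDHM}. What we add is the use of this retraction to complete
arrays, and the resulting derivation of strong amalgamation from the finite
problem. No result about arrays is assumed. The paper~\cite{GGKN22} has a journal
version~\cite{GGKN23}; our references and comparisons are to the arXiv text only.

\section{Formal Preliminaries}\label{sec:prelim}

We use many-sorted first-order logic with equality. Free variables are treated
as free constants, so quantifier-free formulae become ground ones. A finite set
of formulae stands for its conjunction, and $\vdash_T$ is entailment modulo the
theory $T$.

\paragraph{Interpolation properties.}
Let $A,B$ be ground formulae with $A\wedge B$ $T$-unsatisfiable. An
\emph{interpolant} for them is a ground formula $\theta$ such that
$A\vdash_T\theta$, $B\vdash_T\neg\theta$, and every free symbol of $\theta$
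occurs in both $A$ and $B$. The theory $T$ has \emph{quantifier-free
interpolation} if interpolants exist whenever the free symbols are constants. It
has \emph{general} quantifier-free interpolation if they exist also in the
presence of free function and relation symbols.

\paragraph{Amalgamation and strong amalgamation.}
A universal theory $T$ has \emph{amalgamation} if any two models $\cM_1,\cM_2$
with a common substructure $\cM_0$ have embeddings $\mu_1,\mu_2$ into one model
of $T$ that agree on $\cM_0$. It has \emph{strong amalgamation} if these can be
chosen so that $\mu_1(m_1)=\mu_2(m_2)$ holds only when $m_1=m_2\in\cM_0$.

The \emph{diagram} $\Delta(\cM)$ is the set of ground literals true in $\cM$,
each element being used as a name for itself. Any model of $\Delta(\cM)$ comes
with an embedding of $\cM$ into it~\cite{CK}. We shall use the following general
theorem, in its many-sorted form.

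\begin{theorem}[\cite{Bacsich,BGR14}]\label{thm:char}
For a universal theory, amalgamation is equivalent to quantifier-free
interpolation, and strong amalgamation is equivalent to general quantifier-free
interpolation.
\end{theorem}

\section{Arrays with MaxDiff}\label{sec:arrays}

The following definitions are those of~\cite{GGKN22}.

\begin{definition}
An \emph{index theory} is a one-sorted, universal, stably infinite and strongly
amalgamable theory $T_I$ with a decidable ground satisfiability problem, whose
signature contains a constant $0$ and a relation $\le$ axiomatized as a linear
order.
\end{definition}

The theory $\CARD$ adds to $T_I$ a sort of elements, with constants $\bot$
(`undefined') and $\el$, and a sort of arrays, with operations $rd$, $wr$,
$\diff$ and $\len{-}$. Its further axioms are the universal closures of
\begin{gather*}
\bot\ne\el,\qquad \len a\ge 0,\qquad
  rd(a,i)\ne\bot\leftrightarrow 0\le i\le\len a,\\
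\len{wr(a,i,e)}=\len a,\qquad wr(a,i,\bot)=a,\\
e\ne\bot\wedge 0\le i\le\len a\to rd(wr(a,i,e),i)=e,\\
i\ne j\to rd(wr(a,i,e),j)=rd(a,j),\\
\diff(a,a)=0,\qquad \diff(a,b)<i\to rd(a,i)=rd(b,i),\\
a\ne b\to rd(a,\diff(a,b))\ne rd(b,\diff(a,b)).
\end{gather*}
The theory $\CARDC$ has one more operation $\Const$, subject to
\[
\len{\Const(i)}=\max(i,0),\qquad
0\le j\le\len{\Const(i)}\to rd(\Const(i),j)=\el .
\]
Here an equation with $\max$ abbreviates the obvious case distinction. From now
on $T$ is either of these two theories, and we write $a(i)$ for $rd(a,i)$.

Let $I$ be a model of $T_I$ and $E$ a set with two distinct members $\bot,\el$.
A function $u:I\to E$ \emph{has length} $l$ if $l\ge0$ and $u(h)\ne\bot$ holds
exactly for $0\le h\le l$. Let $\eps_l$ be the function of length $l$ with value
$\el$ on $[0,l]$. The last axiom for $\diff$ lets us identify an array $a$ with
the function $h\mapsto a(h)$. The axioms then say precisely the following:
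\begin{itemize}
\item $a$ has length $\len a$, and $\Const(i)=\eps_{\max(i,0)}$;
\item $wr(a,i,e)$ is $a$ with its value at $i$ replaced by $e$ if $e\ne\bot$ and
$0\le i\le\len a$, and it is $a$ otherwise;
\item $\diff(a,b)$ is the largest index at which $a$ and $b$ differ, or $0$ if
$a=b$.
\end{itemize}

\begin{lemma}\label{lem:fin}
The functions $I\to E$ that have some length $l$ and differ from $\eps_l$ at
finitely many indexes are the arrays of a model $\cF(I,E)$ of $T$.
\end{lemma}
\begin{proof}
This set contains every $\eps_l$ and is closed under $wr$. Two of its members
with different lengths differ at the larger length and nowhere above it. Two
members with the same length differ at finitely many indexes. So $\diff$ is
always defined. \qed
\end{proof}

The \emph{iterated} $\diff$ terms are given by $b_1:=b$ and
\[
\diff_n(a,b):=\diff(a,b_n),\qquad
b_{n+1}:=wr\bigl(b_n,\diff_n(a,b),a(\diff_n(a,b))\bigr).
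\]
If $\len a=\len b$, then both arrays are defined wherever they differ, so each
write removes the largest remaining difference. Hence $\diff_n(a,b)$ is the
$n$-th largest index at which $a$ and $b$ differ, or $0$ if there are fewer than
$n$ such indexes. If $\len a\ne\len b$, the writes have no effect and every
$\diff_n(a,b)$ is the larger length.

Suppose that each array constant $a$ comes with an index constant $l_a$. A
\emph{basic atom} is an atom $\alpha$ from the left column below, where
$a,b,i,e$ are constants. Its \emph{pointwise form} $\alpha[h]$ is on the right;
$\gamma$ stands for $e\ne\bot\wedge 0\le i\le l_b$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\quad}|@{\quad}l}
\alpha & \alpha[h]\\ \hline
\len a=l_a & l_a\ge0\wedge(a(h)\ne\bot\leftrightarrow 0\le h\le l_a)\\
a=wr(b,i,e) & (\gamma\to a(i)=e)\wedge(\neg\gamma\to a(i)=b(i))\\
 & \quad{}\wedge(h\ne i\to a(h)=b(h))\\
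\diff(a,b)=i & i\ge0\wedge(i>0\to a(i)\ne b(i))\wedge(h>i\to a(h)=b(h))\\
a=\Const(i) & l_a=\max(i,0)\wedge(0\le h\le l_a\to a(h)=\el)
\end{array}
\]
An \emph{$N$-block} for array constants $c,d$ is a formula $\alpha$ of the form
$\bigwedge_{n=1}^N\diff_n(c,d)=k_n$, where the $k_n$ are constants. Its
pointwise form $\alpha[h]$ is
\begin{equation}\label{eq:block}
\begin{split}
&\Bigl(l_c=l_d\wedge c(h)\ne d(h)\wedge\bigwedge_{n\le N} h\ne k_n\Bigr)\\
&\qquad\to\Bigl(k_1>\dots>k_N>h\wedge\bigwedge_{n\le N} c(k_n)\ne d(k_n)\Bigr).
\end{split}
\end{equation}

\begin{lemma}\label{lem:point}
In a model of $T$ where each $l_a$ denotes $\len a$, a basic atom $\alpha$ is
equivalent to $\forall h\,\alpha[h]$, and a block $\alpha$ implies
$\forall h\,\alpha[h]$.
\end{lemma}
\begin{proof}
The table restates the above description of the operations; for $\diff$, recall
that arrays never differ at a negative index. Formula~\eqref{eq:block} says that
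a difference not among the $N$ largest ones lies below all $N$ of them. \qed
\end{proof}

\section{Satisfiability}\label{sec:sat}

By $\base$ we mean $T_I$ together with the sort of elements, the axiom
$\bot\ne\el$, and free unary function symbols from indexes to elements. Array
constants will play the role of these function symbols. We reduce the
$T$-satisfiability of a conjunction $A^0\wedge B^0$ to a problem in $\base$,
without mixing the two conjuncts.

\begin{definition}
A \emph{separated pair} $A=(A_1,A_2)$, read as $A_1\wedge A_2$, consists of a
finite set $A_1$ of basic atoms and a finite set $A_2$ of ground
$\base$-formulae in which arrays are read only at index constants. We require
$A_1$ to contain $\len a=l_a$ for every array constant $a$ of $A$. The
\emph{written} constants of $A$ are the $i$ occurring in the atoms
$a=wr(b,i,e)$ of $A_1$; their number is $N_A$.
\end{definition}

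\begin{definition}\label{def:prep}
Let $A,B$ be separated pairs and $N:=1+\max(N_A,N_B)$. Call an array constant
\emph{common} if it occurs in both $A$ and $B$. A triple $(A,B,D)$ is
\emph{prepared} if:
\begin{enumerate}
\item[{\rm(1)}] for common $c$, the same constant $l_c$ is used in $A$ and in
$B$;
\item[{\rm(2)}] in case $T=\CARDC$, for each common $c$ there is a common
$\hat c$ such that $A_1$ and $B_1$ both contain $\hat c=\Const(l_c)$ and
$\len{\hat c}=l_c$;
\item[{\rm(3)}] $D$ consists of an $N$-block for each pair of distinct common
array constants.
\end{enumerate}
For such a triple we define the set of $\base$-formulae
\[
A^*:=A_2\cup\{\alpha[j]\mid \alpha\in A_1\cup D,\
j\text{ an index constant occurring in }A\wedge D\},
\]
and we define $B^*$ symmetrically.
\end{definition}

By Lemma~\ref{lem:point}, we have $A\wedge D\vdash_T A^*$ and
$B\wedge D\vdash_T B^*$.

\begin{lemma}\label{lem:prep}
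From ground formulae $A^0,B^0$ of $T$ with free constants, one can compute in
polynomial time a prepared triple $(A,B,D)$ and a substitution $\sigma$ of terms
for its new constants\footnote{Terms are stored with shared subterms.} such that
the following hold, together with their analogues for $B$:
\begin{enumerate}
\item[{\rm(i)}] $A$ contains the free constants of $A^0$, and
$A\vdash_T A^0\vdash_T(A\wedge D)\sigma$;
\item[{\rm(ii)}] all free constants of $(A\wedge D)\sigma$ occur in $A^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each equation $s=t$ between array terms by the $T$-equivalent formula
$\diff(s,t)=0\wedge s(0)=t(0)$. On each side, name the compound subterms by fresh
constants, innermost first, and add the defining equations. Here the length of
every array constant $a$ receives a single name $l_a$, used on both sides if $a$
is common. The definitions involving $wr$, $\diff$, $\Const$ or $\len{-}$ form
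$A_1$ and $B_1$; the remaining formulae form $A_2$ and $B_2$. If $T=\CARDC$, add
a fresh $\hat c$ with its two atoms for each common $c$; the constant $\hat c$
then also serves for itself in condition~(2). Finally form $D$ with fresh
constants $k_n$. Each new constant names a term, and $\sigma$ unfolds these
names. \qed
\end{proof}

The next lemma is the only model construction in the paper. In its statement and
proof, a symbol also stands for its value in $\cM$.

\begin{lemma}\label{lem:main}
Let $(A,B,D)$ be prepared, and let $\cM$ be a $\base$-model of $A^*\wedge B^*$
with indexes $I$ and elements $E$. Let $J_A,J_B\subseteq I$ be the sets of values
of the index constants occurring in $A\wedge D$ and in $B\wedge D$. One can
assign to each array constant $a$ an array $\bar a$ of $\cF(I,E)$, keeping the
values of all other constants, so that $A\wedge B$ holds in $\cF(I,E)$. Moreover,
for $a$ in $A$, and symmetrically for $B$:
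\begin{enumerate}
\item[{\rm(i)}] $\bar a$ agrees with $a$ on $J_A$;
\item[{\rm(ii)}] either $\bar a$ agrees with $\eps_{l_a}$ on $I\setminus J_A$, or
there is a common $c$ with $l_c=l_a$ such that $\bar a$ agrees with $\bar c$ on
$I\setminus J_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a$ in $A$, the instances of $\len a=l_a$ say that $l_a\ge 0$ and
\begin{equation}\label{eq:len}
a(j)\ne\bot\iff 0\le j\le l_a\qquad(j\in J_A).
\end{equation}
In particular, for $a,b$ in $A$,
\begin{equation}\label{eq:max}
\text{if $l_a\ne l_b$, then exactly one of $a,b$ is $\bot$ at
$\max(l_a,l_b)\in J_A$.}
\end{equation}
For common $c$, let $\bar c$ agree with $c$ on $J_A\cup J_B$ and with
$\eps_{l_c}$ elsewhere. By~\eqref{eq:len} and its analogue for $B$, this is an
array of $\cF(I,E)$ of length $l_c$. We extend this assignment to the arrays of
$A$; the side $B$ is handled symmetrically.

\smallskip\noindent\emph{Templates and profiles.}
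The \emph{templates} are the arrays $\bar c$ for common $c$, and the arrays
$\eps_{l_a}$ for those $a$ in $A$ such that no common $c$ has $l_c=l_a$. Fix an
ordering of this finite set. If $T=\CARDC$, then \emph{every} $\eps_{l_a}$ is a
template, because the instances of $\hat c=\Const(l_c)$ in $A^*$ and $B^*$ show
that $\hat c$ is assigned $\eps_{l_c}$.

Let $p_1>\dots>p_m$ be the members of $J_A$ that are not values of written
constants of $A$. The \emph{profile} of an array constant $a$ of $A$ is the word
\[
l_a,\ a(p_1),\ \dots,\ a(p_m).
\]
The profile of a template is formed in the same way from its length and its
values. For $h\in I$, the \emph{$h$-prefix} of a profile consists of the length
and the values at those $p_s$ that exceed $h$.

\smallskip\noindent\textbf{Claim 1.}
\emph{If $h\notin J_A$, then templates with the same $h$-prefix agree at $h$.}

Suppose that two templates of equal length differ at $h$. They must be $\bar c$
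and $\bar d$ for distinct common $c,d$. Also $h\in J_B$, since both agree with
$\eps_{l_c}$ outside $J_A\cup J_B$. So $B^*$ contains the instance at $h$
of~\eqref{eq:block} for $c,d$. Its premise is true, as the $k_n$ lie in $J_A$ and
$h$ does not. Hence $\bar c$ and $\bar d$ differ at $N$ distinct members of $J_A$
above $h$. Since $N>N_A$, one of these is some $p_s$, and the $h$-prefixes
differ. This proves Claim~1.

\smallskip
For $a$ in $A$, let $r(a)$ be the first among the templates whose profile shares
a longest initial segment with the profile of $a$. It depends only on the profile
of $a$. It has length $l_a$, because some template does.

\smallskip\noindent\textbf{Claim 2.}
\emph{If $a$ and $b$ have the same $h$-prefix, then $r(a)$ and $r(b)$ have the
same $h$-prefix.}

If some template has the $h$-prefix of $a$ and $b$, then both $r(a)$ and $r(b)$
have it. Otherwise the profile of each template departs from those of $a$ and of
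$b$ at the same letter, and so $r(a)=r(b)$. This proves Claim~2.

\smallskip\noindent\emph{The assignment.} Put
\[
\bar a(h):=\begin{cases}
a(h)&\text{if }h\in J_A,\\
r(a)(h)&\text{if }h\notin J_A.
\end{cases}
\]
By~\eqref{eq:len}, $\bar a$ is an array of $\cF(I,E)$ of length $l_a$. If some
template has the same profile as $a$, then so does $r(a)$. Hence, by Claim~1,
\begin{equation}\label{eq:fix}
\text{if a template $u$ has the profile of $a$, then $\bar a=u$ on
$I\setminus J_A$.}
\end{equation}
Taking $a=c$ common and $u=\bar c$, we see that the new definition of $\bar c$
coincides with the earlier one. So the assignments made for $A$ and for $B$ are
compatible. Properties (i) and (ii) hold by construction.

\smallskip\noindent\emph{Truth of $A$.}
The formulae of $A^*$ read arrays only on $J_A$, so they remain true; in
particular $A_2$ holds. The length atoms hold too. For every other
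$\alpha\in A_1$, Lemma~\ref{lem:point} leaves us to check the last conjunct of
$\alpha[h]$ for $h\notin J_A$.
\begin{itemize}
\item Let $\alpha$ be $a=wr(b,i,e)$. By its instances and~\eqref{eq:len}, $a$ and
$b$ agree on $J_A\setminus\{i\}$, and $a(i)=\bot$ iff $b(i)=\bot$. So $l_a=l_b$
by~\eqref{eq:max}. As $i$ is written, $a$ and $b$ have the same profile. Thus
$r(a)=r(b)$ and $\bar a(h)=\bar b(h)$.
\item Let $\alpha$ be $\diff(a,b)=i$, and let $h>i$. By its instances, $a$ and
$b$ agree at the members of $J_A$ above $i$. If $l_a=l_b$, they have the same
$h$-prefix, and Claims~2 and~1 give $\bar a(h)=\bar b(h)$. If $l_a\ne l_b$,
then~\eqref{eq:max} gives $\max(l_a,l_b)\le i<h$, so $\bar a(h)=\bot=\bar b(h)$.
\item Let $\alpha$ be $a=\Const(i)$. By its instances and~\eqref{eq:len}, $a$ has
the profile of the template $\eps_{l_a}$. So $\bar a(h)=\eps_{l_a}(h)$
by~\eqref{eq:fix}. \qed
\end{itemize}
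\end{proof}

\section{Strong Amalgamation for $\CARDC$}\label{sec:amalg}

We apply Lemma~\ref{lem:main} to finite parts of two diagrams. Before doing so,
we name on the first side a few indexes at which its arrays will be seen to
differ from those of the second side.

\begin{theorem}\label{thm:strong}
For every index theory $T_I$, the theory $\CARDC$ has strong amalgamation.
\end{theorem}
\begin{proof}
Let $\cM_0$ be a common substructure of models $\cM_1,\cM_2$. After renaming, we
may assume that $\cM_1\cap\cM_2=\cM_0$. Write $I_s$, $E_s$ and $rd_s$ for the
indexes, the elements and the read operation of $\cM_s$. A model of $\CARDC$
satisfying
\[
\Delta(\cM_1)\cup\Delta(\cM_2)\cup
\{m_1\ne m_2\mid m_1\in\cM_1\setminus\cM_0,\ m_2\in\cM_2
\text{ of the same sort}\}
\]
is a strong amalgam. By compactness, it suffices to satisfy finite sets
$A^0\subseteq\Delta(\cM_1)$ and $B^0\subseteq\Delta(\cM_2)$, together with those
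of the above disequations for which $m_1$ occurs in $A^0$ and $m_2$ in $B^0$.
(Any name $m$ can be made to occur by adding $m=m$.)

Take $(A,B,D)$ and $\sigma$ from Lemma~\ref{lem:prep}, and give each new constant
$x$ the value of $x\sigma$. Then $A\wedge D$ holds in $\cM_1$, and $B\wedge D$
holds in $\cM_2$. A constant occurring in both has the same value in the two
models, and this value lies in $\cM_0$. We again write constants for their
values. Let $J_B\subseteq I_2$ be the finite set of values of the index constants
of $B\wedge D$.

\smallskip\noindent\emph{Witnesses.}
Let $a\in\cM_1\setminus\cM_0$ and $u\in\cM_0$ be arrays of equal length. We claim
that there is a \emph{witness} for $(a,u)$, that is, an index $j\in I_1$ with
\begin{equation}\label{eq:wit}
rd_1(a,j)\ne rd_1(u,j)\qquad\text{and}\qquad
\bigl(\,j\notin J_B\ \text{ or }\ rd_1(a,j)\notin E_2\,\bigr).
\end{equation}
Otherwise $a$ would differ from $u$ only at indexes in the finite set
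$J_B\cap I_1\subseteq I_0$, with values there in $E_1\cap E_2=E_0$. As the
lengths are equal, finitely many writes with arguments from $\cM_0$ would turn
$u$ into $a$. This contradicts $a\notin\cM_0$.

Consider the finitely many pairs $(a,u)$ where $a$ is an array constant of $A$
with $a\notin\cM_0$ and $\len a\in I_0$, and where $u$ is either
$\Const(\len a)$ or a common array constant of length $\len a$. In both cases
$u\in\cM_0$. For each pair, name a witness by a fresh constant $j$ and add $j=j$
to $A_2$. The triple remains prepared, and $J_B$ does not change.

\smallskip\noindent\emph{The model.}
By strong amalgamation for $T_I$, there is a model $I$ of $T_I$ containing $I_1$
and $I_2$ as substructures. Let $E:=E_1\cup E_2$. Interpret each array constant
$a$ of $A$ as a function $I\to E$ extending $rd_1(a,-)$, and each array constant
$b$ of $B$ as one extending $rd_2(b,-)$. For common constants the two
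requirements are compatible, since they agree on $I_1\cap I_2=I_0$. The resulting
structure satisfies $A^*$ because $\cM_1$ does, and $B^*$ because $\cM_2$ does.
Lemma~\ref{lem:main} now makes $A\wedge B$, and hence $A^0\wedge B^0$, true in
$\cF(I,E)$.

\smallskip\noindent\emph{The disequations.}
Those between indexes or between elements hold by the choice of $I$ and $E$. Let
$a\notin\cM_0$ be an array named in $A^0$, and $b$ an array named in $B^0$. We
show that $\bar a\ne\bar b$. We may assume that they have the same length $l$,
and then $l\in I_1\cap I_2=I_0$. By Lemma~\ref{lem:main}(ii), $\bar b$ agrees
outside $J_B$ with $\eps_l$, or with $\bar c$ for a common $c$ of length $l$. Let
$u$ be $\Const(l)$ or $c$, accordingly, and let $j\in J_A$ be the witness named
for $(a,u)$. Lemma~\ref{lem:main}(i) gives $\bar a(j)=rd_1(a,j)$ and
\[
\bar b(j)=\begin{cases}
rd_1(u,j)&\text{if }j\notin J_B,\\
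rd_2(b,j)\in E_2&\text{if }j\in J_B.
\end{cases}
\]
In both cases $\bar a(j)\ne\bar b(j)$, by~\eqref{eq:wit}. \qed
\end{proof}

With Theorem~\ref{thm:char}, this completes result~(i).

\begin{corollary}
For every index theory $T_I$, general quantifier-free interpolation holds for
$\CARDC$.
\end{corollary}

Constant arrays were needed to ensure that $u$ lies in $\cM_0$ when $\bar b$
copies $\eps_l$. Without them strong amalgamation
fails~\cite[Example~1]{GGKN22}.

\section{The Interpolation Algorithm}\label{sec:algo}

The theory $T_I$ remains strongly amalgamable when the sort of elements and the
axiom $\bot\ne\el$ are added: take the union of the two sets of elements. By
Theorem~\ref{thm:char}, inconsistent pairs of ground $\base$-formulae therefore
have interpolants whose free constants and free function symbols are all shared.
As in~\cite{GGKN22}, a procedure computing them is used as a black
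box.\footnote{One always exists: ground satisfiability in $\base$ is
decidable~\cite{NO79}, so candidates can be enumerated and tested.}

Let $A^0\wedge B^0$ be $T$-unsatisfiable. The algorithm has three steps.

\smallskip\noindent\framebox{\textbf{Step 1.}}
Compute $(A,B,D)$ and $\sigma$ as in Lemma~\ref{lem:prep}.

\smallskip\noindent\framebox{\textbf{Step 2.}}
Form the sets $A^*$ and $B^*$ of Definition~\ref{def:prep}.

\smallskip\noindent\framebox{\textbf{Step 3.}}
Obtain a $\base$-interpolant $\theta$ for $A^*,B^*$. Read each term $a(t)$ in it
as $rd(a,t)$, and return $\theta\sigma$.

\begin{example}
Let $A^0$ be $c=wr(\Const(i),j,e)$, and let $B^0$ say that $p\ne q$ and that
$c(p),c(q)\notin\{\el,\bot\}$. Only $c$ is shared, and $N=2$. Step~1 introduces
$\hat c$ for $\Const(\len c)$, and $k_1,k_2$ for $\diff_1(c,\hat c)$ and
$\diff_2(c,\hat c)$. According to $A^*$, the only index named on its side at
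which $c$ and $\hat c$ can differ is $j$. So $A^*$ entails
\[
k_1=k_2\ \vee\ c(k_1)=\hat c(k_1)\ \vee\ c(k_2)=\hat c(k_2).
\]
According to $B^*$, the arrays $c$ and $\hat c$ differ at $p$ and at $q$. This
refutes the displayed formula: directly if $\{p,q\}=\{k_1,k_2\}$, and
by~\eqref{eq:block} otherwise. Unfolding the names gives a $\CARDC$-interpolant.
\end{example}

\begin{theorem}\label{thm:algo}
Let $T_I$ be any index theory, and let $T$ be $\CARD$ or $\CARDC$. For all
quantifier-free $A^0,B^0$ with $A^0\wedge B^0$ $T$-unsatisfiable, the algorithm
returns a quantifier-free interpolant. Its single call to the black box is on a
problem computed in polynomial time.
\end{theorem}
\begin{proof}
If $A^*\wedge B^*$ had a $\base$-model, Lemma~\ref{lem:main} would give a
$T$-model of $A\wedge B$, hence of $A^0\wedge B^0$. So $\theta$ exists. A model of
$T$ is a model of $\base$ when arrays are read as functions, whence
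$A\wedge D\vdash_T\theta$ and $B\wedge D\vdash_T\neg\theta$. Applying $\sigma$
and Lemma~\ref{lem:prep}(i), we get $A^0\vdash_T\theta\sigma$ and
$B^0\vdash_T\neg\theta\sigma$. Each free symbol of $\theta$ occurs in both
$A\wedge D$ and $B\wedge D$. By Lemma~\ref{lem:prep}(ii), each free constant of
$\theta\sigma$ therefore occurs in both $A^0$ and $B^0$.

An input of size $n$ gives rise to $O(n)$ basic atoms, to $O(n^2)$ blocks with
pointwise forms of size $O(n)$, and to $O(n^3)$ index constants. Thus $A^*$ and
$B^*$ have $O(n^6)$ symbols and can be written down in polynomial time. \qed
\end{proof}

This proves result~(ii). By Theorem~\ref{thm:char}, it also follows that $\CARD$
has amalgamation.

\begin{remark}
The proof also covers the algorithm exactly as stated
in~\cite[Section~7]{GGKN22}. That algorithm builds a prepared triple with the
same $N$, and instantiates the same formulae for length and $wr$ atoms. For a
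block it uses, instead of~\eqref{eq:block}, a list of clauses spelling out the
description of $\diff_n$ given in Section~\ref{sec:arrays}. The list includes
\begin{gather*}
k_1\ge\dots\ge k_N\ge0,\qquad l_c=l_d\wedge k_n=k_{n+1}\to k_n=0,\\
c(k_n)=d(k_n)\to k_n=0,\qquad
h>k_N\to c(h)=d(h)\vee\textstyle\bigvee_{n<N}h=k_n .
\end{gather*}
Assume the premise of~\eqref{eq:block} at a named index $h$. The length instances
give $h\ge0$, the last clause gives $k_N>h$, and the other three then give the
conclusion of~\eqref{eq:block}. An atom $\diff(a,b)=i$ is treated there as a
$1$-block, whose clauses contain our pointwise form. So the instantiated sets
of~\cite{GGKN22} follow from $A\wedge D$ and $B\wedge D$, and they entail $A^*$
and $B^*$. The proof of Theorem~\ref{thm:algo} applies to them unchanged.
\end{remark}

\section{Further Related Work and Conclusions}\label{sec:concl}

Strong amalgamation and the correctness of hierarchical interpolation for
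contiguous arrays both follow from Lemma~\ref{lem:main}, which completes two
finite tables without adding any index or element. For constant arrays,
\cite[Section~8]{GGKN22} considers guessing equalities between index constants,
and notes that this would destroy the polynomial bound. Theorem~\ref{thm:algo}
shows that no guessing is needed: it is enough to share $\Const(\len c)$ along
with each shared array $c$.

Interpolation by instantiation and reduction to a base theory is studied in
general in~\cite{SS08,TW16}. For arrays with an unordered $\diff$, Hoenicke and
Schindler~\cite{HS18} extract interpolants from proofs by following chains of
writes. Profiles avoid such chains, because a write leaves the profile unchanged.
Raya and Ringeissen~\cite{RR26} have recently used amalgamation and iterated
$\diff$ operators for combinatory array logic, where indexes are unordered. We do
not know whether the copying rule of Lemma~\ref{lem:main} can be adapted to the
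pointwise relations of that logic.

\end{document}
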